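\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title[Monodromy of Jack Hypergeometric Series]{The Monodromy of the Jack Hypergeometric Series ${}_NF_{N-1}(x;\alpha)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Macdonald's series ${}_NF_{N-1}(x_1,\dots,x_n;\alpha)$ include the hypergeometric functions of real, complex and quaternionic matrix argument. Recent papers characterize these series, and their $q$-analogs, by differential and difference equations. We determine their analytic continuation, extending the theory of Levelt and Beukers--Heckman from one variable to $n$ variables.

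Off an explicit set of hyperplanes in parameter space, the branches of the series span an irreducible representation of dimension $N^n$, generated by two companion matrices and the Demazure--Lusztig operators. We give an interlacing criterion for unitarity and for algebraicity. For such parameters, with $n\geq2$, $1/\alpha\notin\Z$ and $(N,n)\neq(2,2)$, there are exactly four algebraic series up to obvious symmetries. For $N\geq3$ we compute the semisimple part of the differential Galois group outside the Kummer induced case. It follows that these functions have no determinantal or Pfaffian formula in terms of holonomic functions of fewer variables.
\end{abstract}
\maketitle

\section{Introduction}
A hypergeometric equation does more than single out a power series. It continues the series analytically, and the resulting monodromy group decides whether the function is algebraic and which relations it satisfies. Throughout, $N\geq2$ and $\e(u)=e^{2\pi iu}$.

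\subsection{The univariate case}
The series ${}_NF_{N-1}(a_1,\dots,a_N;b_1,\dots,b_{N-1};z)$ satisfies an equation of order $N$ with singular points $0,1,\infty$. Put $b_N=1$ and
\begin{equation}\label{eq:AB}
A_j=\e(a_j),\quad B_j=\e(b_j),\quad p_A(z)=\prod_{j=1}^N(z-A_j),\quad p_B(z)=\prod_{j=1}^N(z-B_j).
\end{equation}
Assume that $A_i\ne B_j$ for all $i,j$. Levelt \cite{Lev} showed that two matrices with characteristic polynomials $p_A,p_B$ and a difference of rank one are simultaneously conjugate to the companion matrices. These matrices generate the monodromy group, which is irreducible.

Beukers and Heckman \cite{BH} proved that, for real parameters, the group preserves a Hermitian form, which is definite exactly when the $A_j$ and $B_j$ interlace on the unit circle. They also classified the algebraic cases and computed the differential Galois group.

\subsection{The multivariate case}
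Let $x=(x_1,\dots,x_n)$, $\alpha>0$ and $k=1/\alpha$. Macdonald \cite{Mac} defined the \textbf{Jack hypergeometric series}
\begin{equation}\label{eq:F}
F(x)={}_NF_{N-1}(\underline a;\underline b;x;\alpha)=\sum_\lambda\frac{(a_1)_\lambda\cdots(a_N)_\lambda}{(b_1)_\lambda\cdots(b_{N-1})_\lambda}\,\alpha^{|\lambda|}\frac{J_\lambda(x;\alpha)}{j_\lambda}.
\end{equation}
Here $\lambda$ runs over partitions with at most $n$ parts, $J_\lambda$ is the Jack polynomial, $j_\lambda$ is its squared norm, and $(a)_\lambda=\prod_i(a-k(i-1))_{\lambda_i}$. We assume that no denominator vanishes. The series then converges near the origin \cite{Kan}. For $\alpha=2,1,\frac12$ it is the hypergeometric function of a real, complex or quaternionic matrix argument \cite{Herz,Con}.

Chen and Sahi \cite{CS} answered a question of Macdonald by finding differential equations that characterize $F$. Chen \cite{Chen} obtained $q$-difference equations for the series ${}_r\Phi_s(x;q,t)$, of which $F$ is a limit. Liu \cite{Liu} then gave a holonomic system for $F$ in terms of Dunkl operators. These characterizations concern the germ at the origin. The questions answered in one variable by Levelt and Beukers--Heckman are global, and they are the subject of this paper.

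\subsection{Our work}
Whenever $F$ is mentioned we put $b_N=1+(n-1)k$; otherwise $b_N$ is free. We keep the notation \eqref{eq:AB} and set $\tau=\e(k)$. Let $W_n$ be the space of polynomials in $z_1,\dots,z_n$ of degree less than $N$ in each variable. It carries the operators
\begin{gather*}
\sB f=z_1f\bmod p_B(z_1),\qquad \sA f=z_nf\bmod p_A(z_n),\\
T_if=f-\frac{z_i-\tau z_{i+1}}{z_i-z_{i+1}}(f-s_if)\qquad(1\le i<n),
\end{gather*}
where $s_i$ exchanges $z_i$ and $z_{i+1}$. These operators generate an irreducible group exactly when
\begin{equation}\label{eq:nonres}
b_j-a_i-mk\notin\Z\qquad(1\le i,j\le N,\ \ 0\le m\le n-1)
\end{equation}
(Theorem~\ref{thm:B}). Under this condition we prove the following.
\begin{itemize}
\item The branches of $F$ span a space of dimension $N^n$, and the monodromy is generated by $\tau^{1-n}\sB$, $T_1,\dots,T_{n-1}$ and $\sA^{-1}$ (Theorem~\ref{thm:A}).
\item The interlacing criteria of \cite{BH} remain valid once each point $B_j$ is replaced by an arc from $B_j$ to $\tau^{1-n}B_j$. If $n\geq2$, $k\notin\Z$ and $(N,n)\ne(2,2)$, there are only four algebraic cases (Theorem~\ref{thm:C} and Example~\ref{ex:alg}).
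\item Let $N\ge3$, $n\ge2$ and $k\notin\Z$, and exclude Kummer induced parameters. Then the differential Galois group contains $SL_{N^n}$, except in a self-dual case with $\tau=-1$, where it is symplectic or orthogonal up to scalars (Theorem~\ref{thm:D}). The value $\tau=-1$ includes real matrix argument.
\end{itemize}
Under the last set of hypotheses, $F$ is not an algebraic combination of holonomic functions of fewer variables (Corollary~\ref{cor:trans}). Thus the determinantal formula for complex matrix argument \cite{GR} has no real counterpart for these series.

\subsection{Related results}
For $N=2$, Muirhead \cite{Mui} and Kaneko \cite{Kan} found systems of equations for $F$, the rank $2^n$ was computed in \cite{IKO}, and Beerends and Opdam \cite{BO} identified $F$ with a hypergeometric function of type $BC_n$. A $2^n$-dimensional module of the corresponding two-boundary Hecke algebra is studied in \cite{dGN}. The case $N=n=2$ is related to Appell's $F_4$ \cite{KSK}, whose finite monodromy groups were found by Kato \cite{Kato}. To our knowledge, the results above are new for all $N\ge3$ and $n\ge2$ when $k\notin\Z$.

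Several of our tools have earlier sources. Lemma~\ref{lem:eq} is an equation of the kind obtained by Liu \cite{Liu}, and we claim no novelty for it. Our connection belongs to the Knizhnik--Zamolodchikov family of Etingof, Gan and Oblomkov \cite{EGO}. Representations of their generalized double affine Hecke algebras were built from quantum groups in \cite{FS}. The idea of deforming a tensor power of a rigid module comes from Etingof and Montarani \cite{EM}. On $W_n$, the operator $T_i$ is a form of the Cremmer--Gervais $R$-matrix \cite{Joh}; see \cite{Mot} for its boundary operators of Hecke type. The proof of Theorem~\ref{thm:D} follows the two-eigenvalue strategy of \cite{FLW}.

\subsection{Organization}
Section~\ref{sec:pre} constructs the representation. Section~\ref{sec:mon} identifies it with the monodromy. Sections~\ref{sec:irr}, \ref{sec:alg} and \ref{sec:gal} treat irreducibility, algebraicity and the Galois group. Section~\ref{sec:rel} discusses special cases and what remains open.

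\section{Preliminaries}\label{sec:pre}
\subsection{The braid group}
Let $\mathcal B_n$ be the fundamental group of the space of $n$-element subsets of $\C\setminus\{0,1\}$. The base point is $x_n<\dots<x_1<0$, close to the origin. We use the following elements:
\begin{itemize}
\item $g_0$ moves $x_1$ clockwise around $0$;
\item $g_i$, for $0<i<n$, is the clockwise half twist of $x_i$ and $x_{i+1}$;
\item $g_n$ moves $x_n$ counterclockwise around a large circle.
\end{itemize}
The points $0,x_1,\dots,x_n,\infty$ lie in this order on an arc in the plane $\mathbb P^1\setminus\{1\}$. Hence $\mathcal B_n$ is the Artin group of type $\widetilde C_n$ \cite{All}. It is free on $g_0,g_1$ if $n=1$. For $n\ge2$ its relations are
\begin{gather*}
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}\quad(0<i<n-1),\qquad g_ig_j=g_jg_i\quad(|i-j|\ge2),\\
(g_ig_{i+1})^2=(g_{i+1}g_i)^2\quad(i=0,\ n-1).
\end{gather*}
We compose loops so that analytic continuation is a homomorphism. The element
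\[
h=g_ng_{n-1}\cdots g_1g_0g_1\cdots g_{n-1}
\]
moves $x_n$ counterclockwise around $1$.

\subsection{Operators on polynomials}
Put $\Delta_if=(f-s_if)/(z_i-z_{i+1})$. For $\tau\in\C^\times$ and $\epsilon\in\C$, the \textbf{Demazure--Lusztig operators} on $\C[z_1,\dots,z_n]$ are
\begin{equation}\label{eq:T}
T_i=1-(z_i-\tau z_{i+1}+\epsilon)\Delta_i=s_i-\big((1-\tau)z_{i+1}+\epsilon\big)\Delta_i .
\end{equation}
We need the multiplicative case $\epsilon=0$ and the additive case $\tau=1$. The $T_i$ satisfy the braid relations and
\begin{gather}
(T_i-1)(T_i+\tau)=0,\qquad T_iz_iT_i=\tau z_{i+1}-\epsilon T_i,\label{eq:hecke}\\
T_i(fu)=(s_if)\,T_iu+(T_if-s_if)\,u.\label{eq:leib}
\end{gather}
Let $W_0=\C$. Let $\ell_i\colon W_n\to W_{n-1}$ extract the coefficient of $z_i^{N-1}$, with the remaining variables renumbered in order. Since $\Delta_i$ maps $W_n$ to polynomials of degree at most $N-2$ in both $z_i$ and $z_{i+1}$, the operator $T_i$ preserves $W_n$, and
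\begin{equation}\label{eq:ell}
\ell_iT_i=\ell_{i+1}.
\end{equation}
For a monic polynomial $p$ of degree $N$, let $p^{[i]}$ be multiplication by $z_i$ followed by reduction modulo $p(z_i)$. This is the companion matrix of $p$, acting on the $i$-th tensor factor of $W_n$.

\begin{lemma}\label{lem:refl}
Let $n=2$ and $T=T_1$. Then $p^{[1]}$ commutes with $Tp^{[1]}T+\epsilon T$, and $p^{[2]}$ commutes with $T^{-1}(\tau p^{[2]}-\epsilon T)T^{-1}$.
\end{lemma}
\begin{proof}
Let $u=p(z_j)$, where $j\in\{1,2\}$. By \eqref{eq:hecke} and \eqref{eq:leib}, the ideal $I=(u,Tu)$ is stable under $T$. By \eqref{eq:T}, $Tu$ has degree $N$ in the other variable, with leading coefficient $\tau$ if $j=1$ and $1$ if $j=2$. So $W_2\to\C[z_1,z_2]/I$ is bijective. Under this bijection $z_j$ acts as $p^{[j]}$ and $T$ acts as $T$. Both claims now follow from \eqref{eq:hecke}, because $z_1$ and $z_2$ commute.
\end{proof}

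\subsection{The Levelt representation}
Take $\epsilon=0$ and arbitrary nonzero $A_j,B_j,\tau$. Put $\sA=p_A^{[n]}$ and $\sB=p_B^{[1]}$. By Lemma~\ref{lem:refl}, the assignment
\[
g_0\mapsto\tau^{1-n}\sB,\qquad g_i\mapsto T_i\quad(0<i<n),\qquad g_n\mapsto\sA^{-1}
\]
defines a representation $\cL_n=\cL_n(A,B;\tau)$ of $\mathcal B_n$ on $W_n$. We call it the \textbf{Levelt representation}. For $n=1$ it is the classical one, and for $\tau=1$ it is $\cL_1^{\otimes n}$ with $g_1,\dots,g_{n-1}$ permuting the factors. The substitution $z\mapsto cz$ shows that replacing $(A,B)$ by $(cA,cB)$ twists $\cL_n$ by a character. We call this \textbf{rescaling}.

The Jucys--Murphy operators
\[
Z_i=\tau^{1-i}T_{i-1}\cdots T_1\sB T_1\cdots T_{i-1}
\]
commute, and they satisfy the same affine Hecke relations with the $T_j$ as the $z_i$ do. Since $T_j1=1$, we get
\begin{equation}\label{eq:bern}
T_j\,f(Z)1=(T_jf)(Z)1\qquad(f\in\C[z_1,\dots,z_n]).
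\end{equation}
We also write $h$ for its image $\sA^{-1}Z_n$, and we put
\[
\xi=\prod_jB_j/A_j,\qquad\gamma=\tau^{1-n}\xi .
\]

\begin{lemma}\label{lem:desc}
The following hold, with $n\geq2$ in (3) and (4).
\begin{enumerate}
\item $f(Z)1=f$ for $f\in W_n$.
\item $h-1=\iota\,\ell_n$ for a linear map $\iota\colon W_{n-1}\to W_n$ with $\ell_n\iota=\gamma-1$. In particular $(h-1)(h-\gamma)=0$.
\item The operators $\sB,T_1,\dots,T_{n-2},T_{n-1}^{-1}\sA T_{n-1}$ commute with $h$. The map $\ell_n$ intertwines them with the operators $\sB,T_1,\dots,T_{n-2},\sA$ of $\cL_{n-1}(A,B;\tau)$.
\item Let $B'$ be obtained from $B$ by replacing $B_l$ with $\tau^{-1}B_l$. Evaluation at $z_1=B_l$ intertwines $Z_2,T_2,\dots,T_{n-1},\sA$ with the operators $\sB,T_1,\dots,T_{n-2},\sA$ of $\cL_{n-1}(A,B';\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:hecke} and \eqref{eq:ell},
\[
Z_if=z_if-\tau^{1-i}T_{i-1}\cdots T_1\big(p_B(z_1)\,g(z_2,\dots,z_n)\big),\qquad g=\ell_if .
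\]
So $Z_if=z_if$ whenever $\ell_if=0$, which gives (1).

The same formula gives $h-1=\iota\ell_n$, where
\[
\sA\iota(g)=p_A(z_n)g(z_1,\dots,z_{n-1})-\tau^{1-n}T_{n-1}\cdots T_1\big(p_B(z_1)g(z_2,\dots,z_n)\big).
\]
Set $z_n=0$. The left side becomes $-p_A(0)\ell_n\iota(g)$. Since $T_iu$ and $s_iu$ agree at $z_{i+1}=0$, the right side becomes $(p_A(0)-\tau^{1-n}p_B(0))g$. This proves (2).

In (3) only the last operator needs attention. By \eqref{eq:ell}, $\ell_nT_{n-1}^{-1}\sA T_{n-1}=\ell_{n-1}\sA T_{n-1}=\sA\ell_n$. Write $g=g_{n-1}$, $u=g_n$ and $h=ugvg$, where $v$ commutes with $u$. The relation $ugug=gugu$ gives $(g^{-1}ug)h=ugvug=h(g^{-1}ug)$.

In (4) only $Z_2$ needs attention, so we may take $n=2$. By the proof of Lemma~\ref{lem:refl}, $Z_2f\equiv z_2f$ modulo $p_B(z_1)$ and $T_1p_B(z_1)$. At $z_1=B_l$ the first polynomial vanishes, and the second equals $\frac{B_l-\tau z_2}{B_l-z_2}p_B(z_2)=\tau p_{B'}(z_2)$.
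\end{proof}

\subsection{Cherednik operators}
Let $s_{ij}$ exchange $x_i$ and $x_j$, and define
\[
D_i=\partial_i+k\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j},\qquad Y_i=x_iD_i+k\sum_{j<i}s_{ij},\qquad\pi=x_1s_1\cdots s_{n-1}.
\]
We use the following standard facts \cite{KS,BF}, up to reversing the order of the variables. The $Y_i$ commute, $s_i$ commutes with $Y_j$ for $j\neq i,i+1$, and
\begin{equation}\label{eq:Y}
s_iY_is_i=Y_{i+1}-ks_i,\qquad Y_1\pi=\pi(Y_n+1),\qquad Y_{j+1}\pi=\pi Y_j .
\end{equation}
For $k>0$, the polynomial ring has a basis of joint eigenfunctions of the $Y_i$, the nonsymmetric Jack polynomials. The spectrum of each is a permutation of $(\lambda_i+k(n-i))_{i}$ for a partition $\lambda$. The span $\mathcal E_\lambda$ of those attached to $\lambda$ contains $J_\lambda$.

\section{The monodromy}\label{sec:mon}
\subsection{A Pfaffian system}
Let $(\underline a,\underline b,k)\in\C^{2N+1}$ be arbitrary and put $\kappa=1+(n-1)k$. The operators \eqref{eq:T} with $(\tau,\epsilon)=(1,k)$ are $\sigma_i=s_i-k\Delta_i$. They define an action $\sigma$ of $S_n$, and we write $\sigma_{ij}$ for the image of a transposition. Set
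\[
P(z)=\prod_{j=1}^N(z+a_j-\kappa+1),\qquad Q(z)=\prod_{j=1}^N(z+b_j-\kappa).
\]
The operators $R_1=Q^{[1]}$ and $U_n=P^{[n]}$ commute with the stabilizers of $1$ and $n$ in $S_n$, respectively. So conjugation by $\sigma(S_n)$ defines operators $R_i$ and $U_i$ for all $i$. Put
\[
C_i=U_i-R_i-k\sum_{j\ne i}\sigma_{ij},
\]
and consider the following system for a function $\psi$ with values in $W_n^*$:
\begin{equation}\label{eq:sys}
\partial_i\psi=\psi\circ M_i,\qquad M_i=\frac{R_i}{x_i}+\frac{C_i}{x_i-1}+k\sum_{j\ne i}\frac{\sigma_{ij}-1}{x_i-x_j}.
\end{equation}

\begin{prop}\label{prop:flat}
The system \eqref{eq:sys} is integrable. Moreover $C_i^2=\delta C_i$, where $\delta=\sum_j(b_j-a_j)-N-(n-1)k$, so that $\e(\delta)=\gamma$.
\end{prop}
\begin{proof}
Let $i\neq j$. Lemma~\ref{lem:refl} gives $[R_i,R_j+k\sigma_{ij}]=0$ and $[U_i,U_j-k\sigma_{ij}]=0$. Also $[R_i,U_j]=0$, because $R_1$ and $U_n$ act on different tensor factors. Hence $[R_i,C_j]=0$. Expanding the relation for $U$, we obtain
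\[
0=[R_i+k\sigma_{ij},R_j]+[C_i+k\sigma_{ij},C_j]+k^2\Big[\sum_{l\ne i}\sigma_{il},\sum_{l\ne i,j}\sigma_{jl}\Big].
\]
The first and third terms vanish, so the second does too. The usual Knizhnik--Zamolodchikov computation now gives
\[
[M_i,M_j]=\frac{[R_i,R_j+k\sigma_{ij}]}{x_ix_j}+\frac{[C_i,C_j+k\sigma_{ij}]}{(x_i-1)(x_j-1)}=0 .
\]
Since also $\partial_jM_i=\partial_iM_j$, the system is integrable.

Let $\omega=\sigma_1\cdots\sigma_{n-1}$. Then $U_1=\omega U_n\omega^{-1}$, $\ell_1\omega=\ell_n$ and $\omega z_n\omega^{-1}=z_1+k\sum_{j>1}\sigma_{1j}$. Therefore
\begin{equation}\label{eq:C}
C_1f=Q(z_1)g(z_2,\dots,z_n)-\omega\big(P(z_n)g(z_1,\dots,z_{n-1})\big),\qquad g=\ell_1f .
\end{equation}
For $m<N$, the coefficient of $z_i^{N-1}$ in $\Delta_i(z_i^mz_{i+1}^N)$ is $-z_{i+1}^m$. Thus each factor $\sigma_i$ of $\omega$ moves the variable of degree $N$ one place to the left, keeps the leading coefficient $g$, and adds $kg$ to the next coefficient. Comparing coefficients of $z_1^{N-1}$ in \eqref{eq:C} gives $\ell_1C_1=\delta\ell_1$. Since $C_1$ factors through $\ell_1$, we get $C_1^2=\delta C_1$.
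\end{proof}

The system is $S_n$-equivariant, so it defines a monodromy representation $\rho$ of $\mathcal B_n$ of dimension $N^n$. Its singularities are regular, as $\sum M_i\,dx_i$ is a combination of logarithmic forms with constant coefficients. Because $S_n$ fixes $1\in W_n$, the map $\psi\mapsto\psi(1)$ commutes with analytic continuation along $\mathcal B_n$.

\subsection{The series as a solution}
In this subsection $k>0$ and $b_N=\kappa$.

\begin{lemma}\label{lem:eq}
We have $Q(Y_1)F=\pi P(Y_n)F$.
\end{lemma}
\begin{proof}
Let $\Theta_a$ act on $\mathcal E_\lambda$ by the scalar $(a)_\lambda$. It commutes with the $Y_i$. For generic $a$, its eigenvalue on an eigenfunction with spectrum $y$ is a constant multiple of $\prod_i\Gamma(a-\kappa+1+y_i)$. By \eqref{eq:Y}, $\pi$ changes the spectrum to $(y_n+1,y_1,\dots,y_{n-1})$. Hence, for all $a$,
\[
\Theta_a\pi=\pi(Y_n+a-\kappa+1)\Theta_a=(Y_1+a-\kappa)\pi\Theta_a .
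\]
Write $\Theta=\prod_{j\le N}\Theta_{a_j}$, $\Theta'=\prod_{j<N}\Theta_{b_j}$ and $Q(z)=zQ^\circ(z)$. Then $\Theta\pi=\pi P(Y_n)\Theta$ and $\pi\Theta'^{-1}=Q^\circ(Y_1)\Theta'^{-1}\pi$. We have $F=\Theta\Theta'^{-1}F_0$, where $F_0=e^{x_1+\dots+x_n}$ satisfies $\pi F_0=x_1F_0=Y_1F_0$. So
\[
\pi P(Y_n)F=\Theta\pi\Theta'^{-1}F_0=Q^\circ(Y_1)\Theta\Theta'^{-1}Y_1F_0=Q(Y_1)F.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sol}
The formula $\psi_F(f)=f(Y_1,\dots,Y_n)F$ defines an $S_n$-invariant solution of \eqref{eq:sys} with $\psi_F(1)=F$.
\end{prop}
\begin{proof}
Write $\psi=\psi_F$, and use the same formula for all polynomials $f$. By \eqref{eq:Y} and the symmetry of $F$, we have $s_i(\psi(f))=\psi(\sigma_if)$. So it suffices to check the equation for $i=1$. Since $Y_1=x_1D_1$,
\[
\partial_1\psi(f)=\frac{\psi(z_1f)}{x_1}+k\sum_{j>1}\frac{\psi((\sigma_{1j}-1)f)}{x_1-x_j}.
\]
Let $f\in W_n$, $g=\ell_1f$ and $u=Q(z_1)g(z_2,\dots,z_n)$, so that $z_1f=R_1f+u$. Apply $g(Y_2,\dots,Y_n)$ to Lemma~\ref{lem:eq}. By \eqref{eq:Y} and \eqref{eq:C}, the result is $\psi(u)=x_1\psi(u-C_1f)$. Thus $\psi(u)/x_1=\psi(C_1f)/(x_1-1)$, as required.
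\end{proof}

\subsection{Rigidity}
By Lemma~\ref{lem:desc}(2), $\cL_n$ satisfies the relations
\begin{equation}\label{eq:rel}
(g_i-1)(g_i+\tau)=0\ \ (0<i<n),\quad p_B(\tau^{n-1}g_0)=0,\quad p_A(g_n^{-1})=0,\quad(h-1)(h-\gamma)=0 .
\end{equation}

\begin{prop}\label{prop:rigid}
Let $\rho'$ be a family of $N^n$-dimensional representations of $\mathcal B_n$ that is entire in $(\underline a,\underline b,k)$ and satisfies \eqref{eq:rel}. Suppose that $\rho'\cong\cL_n$ for $k=0$ and generic $\underline a,\underline b$. Then $\rho'$ and $\cL_n$ have the same character for all parameters.
\end{prop}
\begin{proof}
Fix generic $\underline a,\underline b$. We first take $k=0$ and show that every self-extension $M$ of $\cL_n$ satisfying \eqref{eq:rel} splits.

Let $n=1$ and $V=\cL_1\subset M$. As $\gamma\ne1$, the operator $h-1$ has rank $2$ on $M$. So $\bigcap_{j=0}^{N-2}g_0^{-j}\ker(h-1)$ has dimension at least $2$. It meets $V$ in the constant polynomials only, so it contains a vector $v\notin V$. Since $h=g_1g_0$, we have $g_0^jv=g_1^{-j}v$ for $0\le j\le N-1$. By \eqref{eq:rel}, the span of these vectors is stable under $g_0$ and $g_1$. It has dimension at most $N$ and maps onto the irreducible module $M/V$. So it is a complement to $V$.

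For general $n$, the relations $g_i^2=1$ make $g_1,\dots,g_{n-1}$ generate an action of $S_n$. The $S_n$-conjugates of $g_0$ and $g_n$ then give $n$ commuting representations of $\mathcal B_1$, each satisfying \eqref{eq:rel}, which are permuted by $S_n$. For the first of them, the case $n=1$ shows that $M=V\otimes M'$, where $M'$ is a self-extension of $V^{\otimes(n-1)}$ for the others. By induction $M$ splits over $\mathcal B_1^n$. Averaging over $S_n$ gives a splitting over $\mathcal B_n$.

Now expand in powers of $k$. Suppose that, after conjugation, $\rho'\equiv\cL_n+k^m\eta\pmod{k^{m+1}}$ with $m\geq1$. Then $\cL_n|_{k=0}+\varepsilon\eta$, with $\varepsilon^2=0$, is a self-extension of $\cL_n|_{k=0}$. It satisfies \eqref{eq:rel} with $k=0$, because both families satisfy \eqref{eq:rel}. So it splits, and conjugation by some $1+k^mS$ removes $\eta$. By induction the two characters have the same Taylor series in $k$. They are entire in all parameters, so they coincide.
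\end{proof}

\begin{cor}\label{cor:dual}
The dual of $\cL_n(A^{-1},B^{-1};\tau^{-1})$ has the same character as $\cL_n(A,B;\tau)$.
\end{cor}
\begin{proof}
The dual satisfies \eqref{eq:rel}, and Levelt's theorem gives the required isomorphism at $k=0$.
\end{proof}

\begin{maintheorem}\label{thm:A}
For all $(\underline a,\underline b,k)\in\C^{2N+1}$, the monodromy representation of \eqref{eq:sys} has the same composition factors as $\cL_n(A,B;\tau)$. If $k>0$, $b_N=1+(n-1)k$ and $\cL_n$ is irreducible, then the branches of $F$ span a space of dimension $N^n$, on which $\mathcal B_n$ acts by a representation isomorphic to $\cL_n$.
\end{maintheorem}
\begin{proof}
The coefficients of \eqref{eq:sys} are polynomial in the parameters, so $\rho$ is entire. For generic parameters the residues are nonresonant, and they determine the local monodromies (compare \cite[Proposition~4.2.2]{EGO}). Up to conjugacy and transposition, $g_0$, $g_i$, $g_n$ and $h$ act by
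\[
\e(-R_1),\qquad\sigma_i\,\e\big(\tfrac k2(1-\sigma_i)\big),\qquad\e\big(U_n-(n-1)k\big),\qquad\e(C_n).
\]
These operators are semisimple. Their eigenvalues are, respectively, $\tau^{1-n}B_j$; $1$ and $-\tau$; $A_j^{-1}$; and $1$ and $\gamma$. So $\rho$ satisfies \eqref{eq:rel} for generic parameters, and hence for all parameters.

At $k=0$, the system is the external tensor power of the first-order form of the classical equation $Q(x\partial)f=xP(x\partial)f$. There $\rho\cong\cL_n$ generically, by Levelt's theorem. Proposition~\ref{prop:rigid} now gives the first claim.

If $\cL_n$ is irreducible, then $\rho\cong\cL_n$ and the continuations of $\psi_F$ span $\rho$. The map $\psi\mapsto\psi(1)$ is nonzero, hence injective, and it sends $\psi_F$ to $F$.
\end{proof}

\section{Irreducibility}\label{sec:irr}
\begin{maintheorem}\label{thm:B}
The representation $\cL_n(A,B;\tau)$ is irreducible if and only if $B_j\ne\tau^mA_i$ for all $i,j$ and all $0\le m\le n-1$. In that case $h\neq1$.
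\end{maintheorem}
\begin{proof}
Assume the condition. We first show that $h$ acts nontrivially on every nonzero quotient $M$ of $\cL_n$. Otherwise $Z_n=\sA$ on $M$. By Lemma~\ref{lem:desc}(1), the map $f\mapsto f(Z)1$ from $\C[z_1,\dots,z_n]$ to $M$ is onto. Its kernel is a proper ideal containing $p_B(z_1)$ and $p_A(z_n)$, and it is stable under the $T_i$ by \eqref{eq:bern}. Let $\mathcal Z\neq\emptyset$ be its zero set. If $z\in\mathcal Z$ and $z_i\ne\tau z_{i+1}$, then \eqref{eq:T} shows that $s_iz\in\mathcal Z$.

We claim that the $i$-th coordinate of every $z\in\mathcal Z$ has the form $\tau^{-m}B_j$ with $0\le m<i$. This is clear for $i=1$. For $i>1$, either $z_i=\tau^{-1}z_{i-1}$, or $z_i$ is the $(i-1)$-st coordinate of the point $s_{i-1}z\in\mathcal Z$. So the claim follows by induction. For $i=n$ it contradicts the condition, because $p_A(z_n)=0$.

We now prove irreducibility by induction on $n$, starting from $W_0=\C$. Let $W'\ne0$ be a subrepresentation. If $\ell_nW'=0$, then $\sA$ acts on $W'$ as multiplication by $z_n$, which is impossible in finite dimension. So $\ell_nW'=W_{n-1}$, by Lemma~\ref{lem:desc}(3) and induction. By Lemma~\ref{lem:desc}(2), $W'\supseteq(h-1)W'=(h-1)W_n$. Thus $h$ is trivial on $W_n/W'$, and $W'=W_n$.

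Conversely, suppose that $B_j=\tau^mA_i$ with $0\le m\le n-1$. Let $W'$ consist of the $f\in W_n$ that vanish on all the affine subspaces
\[
(z_{i_0},z_{i_1},\dots,z_{i_m})=(B_j,\tau^{-1}B_j,\dots,\tau^{-m}B_j),\qquad i_0<\dots<i_m .
\]
Fix one such subspace and let $f\in W'$. If both $l$ and $l+1$ occur among its indices, then $z_l=\tau z_{l+1}$ on it, so $T_lf=f=0$ there. Otherwise $s_lf$ also vanishes on it and $z_l-z_{l+1}$ does not vanish identically, so again $T_lf=0$ there.

Next, $\sB f=z_1f-p_B(z_1)\ell_1f$ vanishes on the subspace. Indeed, $p_B(z_1)=0$ there if $i_0=1$, while if $i_0>1$ then $z_1$ is free and $\ell_1f$ vanishes. The same argument applies to $\sA$. So $W'$ is a subrepresentation. It contains $\prod_l(z_l-B_j)$ and does not contain $1$.
\end{proof}

\section{Hermitian forms and algebraic functions}\label{sec:alg}
Suppose that the $A_j$, the $B_j$ and $\tau$ lie on the unit circle, and write $\tau=\e(\theta)$ with $|\theta|\le\frac12$. We say that $(A,B;\tau)$ is \textbf{$n$-interlacing} if the $N$ arcs
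\[
I_j=\{B_j\,\e(-s\theta):0\le s\le n-1\}
\]
lie in $N$ different components of the complement of $\{A_1,\dots,A_N\}$ in the circle. For $n=1$ this is ordinary interlacing. For $\theta>0$ it means that, after renumbering and shifting by integers,
\begin{equation}\label{eq:inter}
a_j+(n-1)\theta<b_j<a_{j+1}\qquad(1\le j\le N,\ \ a_{N+1}=a_1+1).
\end{equation}

\begin{maintheorem}\label{thm:C}
Let $n\geq2$, and let $\cL_n(A,B;\tau)$ be irreducible.
\begin{enumerate}
\item If the $A_j$, $B_j$ and $\tau$ have modulus one, then $\cL_n$ preserves a nondegenerate Hermitian form, unique up to a real scalar. It is definite if and only if $(A,B;\tau)$ is $n$-interlacing.
\item The image of $\cL_n$ is finite if and only if the $A_j$, $B_j$ and $\tau$ are roots of unity and every Galois conjugate of $(A,B;\tau)$ is $n$-interlacing.
\item Let $\tau\ne1$ and $(N,n)\ne(2,2)$. Then the image is finite if and only if $\tau$ has order $6$ and
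\[
p_A=z^N-c,\qquad p_B=z^N-c\,\tau^j,
\]
where $c$ is a root of unity and $j$ is an integer with $N(n-1)<j\le5$.
\end{enumerate}
Under \eqref{eq:nonres}, the series $F$ is an algebraic function exactly when the image is finite.
\end{maintheorem}
The last statement follows from Theorem~\ref{thm:A} and the regularity of the singularities.

\begin{proof}[Proof of (1) and (2)]
The complex conjugate of $\cL_n$ is $\cL_n(A^{-1},B^{-1};\tau^{-1})$. So Corollary~\ref{cor:dual} and Schur's lemma give the form and its uniqueness.

Suppose that $(A,B;\tau)$ is $n$-interlacing. Then so is $(A,B;\e(s\theta))$ for $0\le s\le1$, and all these representations are irreducible by Theorem~\ref{thm:B}. Their lines of invariant forms vary continuously and consist of nondegenerate forms and zero. At $s=0$ the form is the $n$-th tensor power of the form on $\cL_1$, which is definite by \cite[Corollary~4.7]{BH}. So it is definite at $s=1$.

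Conversely, suppose that the form is definite. Fix $l$, and let $B^{(m)}$ be obtained from $B$ by replacing $B_l$ with $\tau^{-m}B_l$. Quotients of unitary representations are unitary. By Lemma~\ref{lem:desc}(3) and (4), $\cL_r(A,B^{(m)};\tau)$ is therefore unitary whenever $r\geq1$ and $r+m\le n$.

Take $r=1$. By \cite[Corollary~4.7]{BH}, $A$ interlaces with $B^{(m)}$ for $0\le m\le n-1$. So the $B_j$ lie in different components of the complement of $A$, and all the points $\tau^{-m}B_l$ lie in the component $O$ containing $B_l$.

Take $r=2$. Let $u=\tau^{-m}B_l$ with $m\le n-2$, and let $v=B_j$ with $j\ne l$. The functionals $f\mapsto f(u,v)$ and $f\mapsto f(v,u)$ on $W_2$ are eigenvectors of the transpose of $\sB$ with different eigenvalues, so they are orthogonal. Since $T_1$ is unitary and
\[
(T_1f)(u,v)=\frac{(\tau-1)v}{u-v}f(u,v)+\frac{u-\tau v}{u-v}f(v,u),
\]
we get $|\tau-1|\le|u-v|$. If the part of $I_l$ from $u$ to $\tau^{-1}u$ left $O$, it would cover the complement of $O$ and contain $v$ in its interior. That would give $|u-v|<|\tau-1|$. Hence $I_l\subset O$, which proves (1).

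If the image is finite, the eigenvalues of the generators show that the $A_j$, $B_j$ and $\tau$ are roots of unity. In that case the matrices have entries in a ring of cyclotomic integers. Such a group is finite exactly when all its Galois conjugates are unitary, so (2) follows from (1).
\end{proof}

Part (3) rests on the fact that a nonzero algebraic integer has norm of absolute value at least $1$.

\begin{lemma}\label{lem:six}
Let $\tau$ have order $6$, let $\eta$ be a root of unity, and let $L\ge3$. Suppose that every Galois conjugate of $(\tau,\eta)$ with $\tau=\e(1/6)$ has $\eta=\e(s)$ for some $L/6<s<1$. Then $\eta=\tau^j$ with $L<j\le5$.
\end{lemma}
\begin{proof}
In each such conjugate, $\eta=-ie^{i\phi}$ with $|\phi|<\pi/2$. Put $y=2\cos\phi\in(0,2]$. Then
\[
|(\eta^2-1)(\eta-\tau^4)(\eta-\tau^5)|=y\,|y-\sqrt3|\le\tfrac34 .
\]
The remaining conjugates are the complex conjugates of these. So this algebraic integer is zero, and $\eta$ is $\tau^4$ or $\tau^5$. The inequality $s>L/6$ gives $j>L$.
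\end{proof}

\begin{proof}[Proof of (3)]
Put $L=N(n-1)\geq3$. The listed parameters satisfy \eqref{eq:inter} with $b_i-a_i=j/(6N)$ in every conjugate with $\theta=1/6$. The other conjugates are their complex conjugates. So the image is finite by (2).

Conversely, suppose that the image is finite, and let $d\geq2$ be the order of $\tau$. In every conjugate with $\theta>0$, summing \eqref{eq:inter} gives
\begin{equation}\label{eq:xi}
\xi=\e(s),\qquad L\theta<s<1 .
\end{equation}
In particular every conjugate has $|\theta|<1/3$. The largest value of $|\theta|$ is $\frac12$ for $d=2$, and otherwise it is $\frac12-\frac1{2d}$, $\frac12-\frac1d$ or $\frac12-\frac2d$ according as $d$ is odd, divisible by $4$, or twice an odd number. Hence $d\in\{4,6,10\}$, and $L=3$ unless $d=6$.

Let $d\in\{4,10\}$. By \eqref{eq:xi}, the algebraic integer $(\xi-1)(\xi-\tau^3)$ is nonzero, and each conjugate has modulus at most $4\sin^2(\pi(1-3|\theta|)/2)$. This bound is less than $1$ for $|\theta|=\frac14$, less than $\frac14$ for $|\theta|=\frac3{10}$, and at most $4$ for $|\theta|=\frac1{10}$. The last two values occur equally often. So the norm is less than $1$, a contradiction.

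Thus $d=6$. By Lemma~\ref{lem:six}, $\xi=\tau^j$ with $L<j\le5$, so $(N,n)$ is $(2,3)$, $(3,2)$ or $(4,2)$. It remains to show that $A$ and $B$ are cosets of the group $\mu_N$ of $N$-th roots of unity. We measure distances in full turns. In every conjugate, any two of the $B_i$ are more than $(n-1)/6$ apart, so their ratio has order less than $6/(n-1)$. The same holds for the $A_i$. This settles the case $n=3$.

For $n=2$, all these ratios have order at most $5$. So $B$ lies in a coset of $\mu_p$ and $A$ in a coset of $\mu_{p'}$, with $p,p'\in\{3,4,5\}$. We claim that $p=p'$. The symmetry $(A,B)\mapsto(B^{-1},A^{-1})$ preserves \eqref{eq:inter}, so we may assume $p\ge p'$ and $p\ge4$. In some conjugate with $\theta=1/6$, the set $B$ contains three consecutive points of its coset. The two points of $A$ between them are at a distance strictly between $\frac16$ and $\frac2p-\frac16$. This distance is a multiple of $1/p'$, which forces $p'=p$.

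Now $\eta=(B_i/A_l)^p$ is independent of $i$ and $l$. As $N>p/2$, in each conjugate some two of the $B_i$ are at distance $1/p$. By \eqref{eq:inter}, some $b_i-a_i$ then lies in $(1/6,1/p)$ when $\theta=1/6$. Lemma~\ref{lem:six} with $L=p$ shows that $p\le4$, and that $\eta=\tau^5$ if $p=4$. If $(N,p)=(3,4)$, then $\xi^4=\eta^3=-1$, which is impossible for $\xi\in\mu_6$. So $p=N$.
\end{proof}

\begin{example}\label{ex:alg}
Let $n\ge2$, $k\notin\Z$ and $(N,n)\neq(2,2)$, and assume \eqref{eq:nonres}. Recall that $B_N=\tau^{n-1}$. Up to reordering the parameters and changing $(\underline a,\underline b,k)$ by integers and a common sign, the algebraic series \eqref{eq:F} are the following, all with $\alpha=6$:
\begin{gather*}
{}_2F_1\big(\tfrac5{12},\tfrac{11}{12};\tfrac56;x_1,x_2,x_3\big),\qquad
{}_4F_3\big(\tfrac5{24},\tfrac{11}{24},\tfrac{17}{24},\tfrac{23}{24};\tfrac5{12},\tfrac23,\tfrac{11}{12};x_1,x_2\big),\\
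{}_3F_2\big(\tfrac29,\tfrac59,\tfrac89;\tfrac12,\tfrac56;x_1,x_2\big),\qquad
{}_3F_2\big(\tfrac5{18},\tfrac{11}{18},\tfrac{17}{18};\tfrac12,\tfrac56;x_1,x_2\big).
\end{gather*}
\end{example}

\section{The differential Galois group}\label{sec:gal}
Write $W=W_n$, and let $G\subset GL(W)$ be the Zariski closure of the image of $\cL_n$. When $\cL_n$ is irreducible, $G$ is reductive, and it is the differential Galois group of \eqref{eq:sys} on the space of unordered configurations. Let $\g$ be the derived algebra of its Lie algebra.

We regard $A$ and $B$ as multisets. Following \cite{BH}, we call $(A,B)$ \textbf{Kummer induced} if $\zeta A=A$ and $\zeta B=B$ for some $\zeta\ne1$. We call it \textbf{self-dual} if $A^{-1}=\zeta A$ and $B^{-1}=\zeta B$ for some $\zeta$. In the self-dual case $\xi=\pm1$.

\begin{maintheorem}\label{thm:D}
Let $N\ge3$, $n\ge2$ and $\tau\ne1$. Suppose that $\cL_n(A,B;\tau)$ is irreducible and that $(A,B)$ is not Kummer induced. If $\tau=-1$ and $(A,B)$ is self-dual, then
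\[
\g=\begin{cases}\mathfrak{so}(W)&\text{if }(-1)^{n(n+1)/2}\,\xi^n=1,\\ \mathfrak{sp}(W)&\text{if }(-1)^{n(n+1)/2}\,\xi^n=-1.\end{cases}
\]
In all other cases $\g=\mathfrak{sl}(W)$.
\end{maintheorem}
\begin{proof}
Put $E=T_1-1$. Its kernel consists of the polynomials symmetric in $z_1,z_2$, so
\begin{equation}\label{eq:r}
r:=\frac{\rank E}{\dim W}=\frac{N-1}{2N}\in\big[\tfrac13,\tfrac12\big).
\end{equation}
By Lemma~\ref{lem:desc}(2), the eigenvalue $1$ of $h$ has multiplicity greater than $\frac12\dim W$. Let $K$ be the normal closure of $T_1$ in the monodromy group. It contains all the $T_i$, and the quotient by $K$ is abelian.

\emph{Step 1: $K$ is irreducible.}
The space $\operatorname{End}_K(W)$ is a completely reducible representation of an abelian group, so it is spanned by eigenvectors. Each eigenvector is an isomorphism $\cL_n\cong\chi\otimes\cL_n$ for a character $\chi$ with $\chi(g_i)=1$ for $0<i<n$. The multiplicity of the eigenvalue $1$ of $h$ forces $\chi(h)=1$, that is, $\chi(g_0)\chi(g_n)=1$. Comparing the spectra of $\sA$ and $\sB$ gives $\zeta A=A$ and $\zeta B=B$ for $\zeta=\chi(g_0)$. So $\chi=1$, and the eigenvector is a scalar.

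\emph{Step 2: $\g$ is irreducible.}
The group $G$ permutes the isotypic components of its identity component $G^0$. If $T_1$ moved some of them in a cycle of length $m\ge2$, its spectrum would contain a coset of $\mu_m$. The spectrum is $\{1,-\tau\}$ with $\tau\ne1$, so this does not happen. By Step 1 there is only one component. Thus $W=W'\otimes W''$, where $G^0$ acts irreducibly on $W'$ and trivially on $W''$, and $T_1=u'\otimes u''$.

One of $u',u''$ is scalar. Indeed, if $\tau=-1$, then $T_1$ is unipotent and lies in $G^0$. If $\tau\ne-1$, then $T_1$ is semisimple, and a tensor product of two nonscalar semisimple operators has just two eigenvalues only if their ratio is $-1$. By Step 1, $W'$ or $W''$ has dimension one. So $G^0$ is irreducible or scalar.

Suppose that $G^0$ is scalar. Then the eigenvalue ratios of $\sA,\sB,T_1$ and $h$ are roots of unity. Hence so are $\tau$, $\xi$ and all $B_i/A_j$. After rescaling, the generators have determinants of finite order, so the image is finite. By Theorem~\ref{thm:C}(3), $(A,B)$ is Kummer induced, a contradiction.

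\emph{Step 3: $E\in\g\oplus\C$, and $\g$ is simple.}
If $\tau=-1$, then $E=\log T_1\in\g$. Otherwise the eigenvalues $1,-\tau,-\tau^{-1}$ of $\operatorname{Ad}T_1$ on $\operatorname{End}(W)$ are distinct, so $\operatorname{ad}E$ is a polynomial in $\operatorname{Ad}T_1$. Then $E$ normalizes $\g$, and $E\in\g\oplus\C$ by Schur's lemma.

Write $W$ as a tensor product over the simple factors of $\g$. Since $E$ has a quadratic minimal polynomial, it has a nonzero component in only one factor. So $K$ preserves each factor. By Step 1, each factor contains, up to a scalar summand, a conjugate of $E$. Hence the monodromy group permutes the factors transitively through an abelian quotient.

Now $\sB^{-1}E\sB\,1=-1+\tau z_2\,\sB^{-1}1$, and $\sB^{-1}1$ has degree $N-1\ge2$ in $z_1$. This polynomial is not symmetric in $z_1,z_2$, whereas $E1=0$. So $\sB^{-1}E\sB$ does not commute with $E$, and the two belong to the same factor. Thus $\sB$ fixes one factor, and hence all of them. The same argument with $T_{n-1}$ applies to $\sA$. So there is only one factor.

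\emph{Step 4: the case $\tau\ne-1$.}
Here $\g$ contains a semisimple element with exactly two eigenvalues on $W$, of different multiplicities by \eqref{eq:r}. Irreducible representations of simple Lie algebras with a two-eigenvalue element are classified in \cite[\S1.3]{Del} and \cite[\S3]{Ser}. Unequal multiplicities occur only for $\g=\mathfrak{sl}_m$ and $W=\bigwedge^j\C^m$, where we may take $j\le m/2$. If $j\geq2$, the multiplicities are $\binom{m-1}{j-1}$ and $\binom{m-1}{j}$.

Suppose that $j\ge2$. Then $j/m=r$, so $m\le3j$. By Sylvester's theorem \cite{Erd}, $\binom mj=N^n$ has a prime factor $p>j$, and then $p^2$ divides it. A prime power dividing $\binom mj$ is at most $m$. So $p^2\le3j<3p$, which contradicts $p>j\ge2$. Hence $\g=\mathfrak{sl}(W)$.

\emph{Step 5: the case $\tau=-1$.}
Here $E^2=0$. The closure of the adjoint orbit of $E$ contains a long root vector $E_0$ \cite[\S4.3]{CM}, so $E_0^2=0$ on $W$. Hence the highest weight of $W$ takes the value $1$ on the coroot of the highest root. This leaves the following possibilities:
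\begin{enumerate}
\item[(a)] the natural representation of $\mathfrak{sl}$, $\mathfrak{sp}$ or $\mathfrak{so}$;
\item[(b)] a spin or half-spin representation;
\item[(c)] a representation of $G_2,F_4,E_6,E_7$ of dimension $7,26,27,56$, respectively;
\item[(d)] $\bigwedge^j\C^m$ for $\mathfrak{sl}_m$ with $2\le j\le m/2$, or the primitive part of $\bigwedge^j\C^{2m}$ for $\mathfrak{sp}_{2m}$ with $2\le j\le m$.
\end{enumerate}
Let $H$ be the neutral element of an $\mathfrak{sl}_2$-triple containing $E$. Then $\tr_WH^2=2\rank E$, and likewise for $E_0$. Since $H$ lies in the coroot lattice, $r$ is an integer multiple of $r_0=\rank E_0/\dim W$.

In case (b), $r_0=\frac14$, which contradicts \eqref{eq:r}. In case (c), the only dimension that is a perfect power is $27$. It gives $r=\frac13$ and $r_0=\frac29$, a contradiction.

In case (d), the $j$ largest eigenvalues of $H$ on the natural module are nonnegative integers with sum $1$. So $E$ is a long root vector, and $r$ equals
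\[
\frac{j(m-j)}{m(m-1)}\qquad\text{or}\qquad\frac{j(2m+2-j)}{2m(2m+1)},
\]
respectively. In both cases $r\ge\frac13$ forces $m\le4$, so $\dim W\in\{5,6,14,27,42,48\}$. The only perfect power is $27$, for which $r=\frac29$. So we are in case (a).

If $\g\ne\mathfrak{sl}(W)$, then $\cL_n^*\cong\chi\otimes\cL_n$ for a character $\chi$. As the $T_i$ are unipotent, $\chi(g_i)=1$ for $0<i<n$. As in Step 1, $\chi(h)=1$, and comparing spectra shows that $(A,B)$ is self-dual.

Conversely, let $(A,B)$ be self-dual, and rescale so that $A^{-1}=A$ and $B^{-1}=B$. By Theorem~\ref{thm:B} and Corollary~\ref{cor:dual}, each $\cL_m$ with $m\le n$ has an invariant bilinear form $\beta_m$, unique up to a scalar. Let $\epsilon_m=\pm1$ be its symmetry sign, with $\epsilon_0=1$. On $W_m$ we have $(h-1)(h-\gamma_m)=0$, where $\gamma_m=(-1)^{m-1}\xi$. So the form $\beta'(u,v)=\beta_m((h-1)u,v)$ satisfies
\[
\beta'(u,v)=\beta_m\big(u,(h^{-1}-1)v\big)=-\gamma_m\epsilon_m\,\beta'(v,u).
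\]
It is nonzero because $h\ne1$. By Lemma~\ref{lem:desc}(2) and (3), it descends through $\ell_m$ to an invariant form on $W_{m-1}$. Therefore $\epsilon_{m-1}=-\gamma_m\epsilon_m$, and $\epsilon_n=(-1)^{n(n+1)/2}\xi^n$.
\end{proof}

\begin{cor}\label{cor:trans}
Suppose that the parameters of $F$ satisfy the hypotheses of Theorem~\ref{thm:D}.
\begin{enumerate}
\item Unless $\g$ is orthogonal, the $N^n$ functions $Y_1^{m_1}\cdots Y_n^{m_n}F$ with $0\le m_i<N$ are algebraically independent over $\C(x)$.
\item Let $f_1,\dots,f_s$ be analytic germs at a common point where $F$ is defined. Suppose that each is a function of $n-1$ of the variables which continues analytically along all paths in a Zariski open subset of $\C^{n-1}$. Then $F$ is transcendental over $\C(x,f_1,\dots,f_s)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $G_1$ be the derived group of $G^0$. The Zariski closure of the image of the pure braid group has finite index in $G$, so it contains $G_1$.

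(1) These functions are the coordinates of $\psi_F$. A relation among them holds for every continuation of $\psi_F$ along a pure braid. At a general point $x$, it therefore holds on the $G_1$-orbit of $\psi_F(x)\ne0$. This orbit is dense in $W^*$, so the relation is trivial.

(2) Choose a Zariski open set $\mathcal U\subset\C^n$ that avoids the singularities of \eqref{eq:sys} and projects into each of the given open sets. Its fundamental group maps onto the pure braid group. Let $K_i\subset\pi_1(\mathcal U)$ be the normal subgroup generated by the loops along which only $x_i$ moves. It fixes every $f_j$ that is independent of $x_i$.

The image of $K_i$ contains a conjugate of $T_1^{2}$, which is not scalar. Since $\g$ is simple and irreducible, the closure of this image contains $G_1$. As $G_1$ is perfect, the same is true of the iterated commutator $[\cdots[K_1,K_2],\dots,K_n]$. This group lies in every $K_i$. So it fixes $\C(x,f_1,\dots,f_s)$, while it carries $F$ to infinitely many different branches.
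\end{proof}

\section{Related results}\label{sec:rel}
\subsection{Integer $k$}
For $\tau=1$ we have $\cL_n=\cL_1^{\otimes n}$. Finiteness and the Galois group are then determined by the univariate results of \cite{BH}. For $\alpha=1$, this tensor structure is visible in the determinantal formula of Gross and Richards \cite{GR}.

\subsection{The Gauss case}
Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} include $N=2$, but Theorem~\ref{thm:D} needs $N\geq3$. To see why, take $N=2$ and $\tau=-1$. The Jordan--Wigner transformation makes $W_n=(\C^2)^{\otimes n}$ a module for Clifford generators $c_1,\dots,c_{2n+1}$. The span of the $c_a$ and the $c_ac_b$ with $a\ne b$ is a copy of $\mathfrak{so}_{2n+2}$. It contains every $T_i-1$ and all traceless operators on the first and last tensor factors. Thus, for ${}_2F_1$ of real matrix argument, $\g$ lies in $\mathfrak{so}_{2n+2}$ acting in a half-spin representation.

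\subsection{Remaining questions}
When \eqref{eq:nonres} fails, Theorem~\ref{thm:A} determines the monodromy only up to semisimplification. We have not computed $\g$ for Kummer induced parameters or for $N=2$. It would also be interesting to find the analogs of Theorems~\ref{thm:A} and \ref{thm:D} for the series ${}_N\Phi_{N-1}(x;q,t)$ of \cite{Chen}, with elliptic connection matrices in place of monodromy.

\end{document}
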